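# Differential lattices beyond Young and Fibonacci

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential lattices known since Stanley's 1988 paper are the products of Young's lattice and the Fibonacci lattices. For $r=1$ there are no others. We construct a new irreducible $r$-differential lattice for every $r\ge2$. We also show that every finite complemented modular lattice is the bottom interval of a differential lattice, and that there are continuum many $r$-differential lattices for every $r\ge7$.

## 1. Introduction

Let $P$ be a graded poset with least element $\hat0$ and finite ranks. Let $Ux$ and $Dx$ be the formal sums of the upper and the lower covers of $x$. The poset is *$r$-differential* [St] if
$$DU-UD=rI .$$
Young's lattice $Y$ is 1-differential. The Fibonacci lattice $Z(r)$ is $r$-differential, with rank sizes $p_0=1$, $p_1=r$, $p_n=rp_{n-1}+p_{n-2}$. The product of an $r$-differential and an $s$-differential poset is $(r+s)$-differential. We call a lattice *irreducible* if it is not a direct product of two lattices that each have more than one element.

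Stanley asked for a classification of differential posets [St, §6]. For general posets this appears hopeless. Wagner's construction extends any partial differential poset, and Lewis [Le] used it to obtain uncountably many. The recent counterexamples to two other problems of Stanley [D1, D2] also use that construction. Lattices are much more rigid, and for them the following question has remained open.

**Question.** Is every differential lattice a product of copies of $Y$ and of Fibonacci lattices $Z(s)$?

### Previous results

- Stanley [St] proved that differential lattices are modular, and that $Y^r$ is the only distributive $r$-differential lattice.
- Byrnes [By] proved that $Y$ and $Z(1)$ are the only 1-differential lattices; see also Qing [Qi]. So the answer is yes for $r=1$.
- Stanley and Zanello [SZ] determined the possible first two ranks of a differential *poset*. All finite projective planes occur.

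To my knowledge, the Question was not decided for any $r\ge2$.

### New results

**Theorem A.** For every $r\ge2$ there is an irreducible $r$-differential lattice $S(r)$ with rank generating function
$$\prod_{j\ge1}\frac1{(1-rt^{2j-1})(1-t^{2j})}.$$
It is not a product of Young and Fibonacci lattices. Hence, with Byrnes's theorem, the Question has a positive answer exactly when $r=1$.

The *bottom interval* of a differential lattice is the interval from $\hat0$ to the join of the atoms. It is necessarily a finite complemented modular lattice. There is no other restriction.

**Theorem B.** Every finite complemented modular lattice with $r\ge1$ atoms is the bottom interval of an $r$-differential lattice. In particular, every finite projective plane occurs, Desarguesian or not.

**Theorem C.** For every prime power $q$ there are $2^{\aleph_0}$ pairwise non-isomorphic irreducible $(q^2+q+1)$-differential lattices, all with the same rank sizes. For every $r\ge7$ there are exactly $2^{\aleph_0}$ isomorphism classes of $r$-differential lattices.

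### Method

On Young's lattice, $U=\sum u_i$ and $D=\sum d_i$, where Fomin's Schur operators [Fo] satisfy
$$d_ju_i=u_id_j\quad(i\ne j),\qquad d_{i+1}u_{i+1}=u_id_i. \tag{1}$$
Thus $DU-UD$ telescopes to $d_1u_1$. Van Willigenburg [vW] showed that (1) survives when partitions are replaced by compositions, with $d_i$ acting on the *last* part of size $i$. Our operators resemble hers, and we use the same telescoping.

In her setting $U$ and $D$ belong to two different graphs. We order only the parts of equal size, and we colour the odd parts. Then (1) still holds, and $d_i$ is the transpose of $u_i$, so we obtain a single poset. This gives Theorem A, whose proof is elementary.

For Theorems B and C we apply the same cancellation between $u_{i+1}$ and $d_i$ to partitions whose parts lie in a modular lattice. Those proofs use two published results on buildings, stated in Section 5.

## 2. Four lemmas

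In all our lattices, every interval $[x,y]$ has finite length $\ell[x,y]$. We write $x\lessdot y$ if $y$ covers $x$. The numbers of upper and lower covers of $x$ are $\operatorname{up}(x)$ and $\operatorname{down}(x)$.

**Lemma 2.1** (Stanley [St]). A modular lattice with $\hat0$ and finite up-degrees is $r$-differential if and only if $\operatorname{up}(x)-\operatorname{down}(x)=r$ for all $x$.

*Proof.* Such a lattice is graded with finite ranks. For $x\neq y$, the only possible common upper cover is $x\vee y$, and the only possible common lower cover is $x\wedge y$. By modularity, $x\vee y$ covers both $x$ and $y$ exactly when both cover $x\wedge y$. So $DU-UD$ is diagonal, with entries $\operatorname{up}(x)-\operatorname{down}(x)$. ∎

Call two distinct upper covers $y,z$ of $x$ *linked* if $x$ has a third upper cover below $y\vee z$.

**Lemma 2.2.** If a differential lattice has an element whose upper covers are pairwise linked, then it is irreducible.

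*Proof.* Suppose the lattice is $L_1\times L_2$ with both factors nontrivial. The function $\operatorname{up}-\operatorname{down}$ is additive over the factors and constant on the product. It is therefore constant on each factor, and it is positive there, as one sees at $\hat0$. So every element of the product has an upper cover in each coordinate. Two such covers are not linked. ∎

Let $M$ be a modular lattice with $\hat0$ and rank function $\rho$, and let $C$ be a sublattice containing $\hat0$. Define $\mathbb Y(M,C)$ to be the set of sequences $x=(x_1,x_2,\dots)$ in $M$, eventually equal to $\hat0$, such that
$$\text{for each } j \text{ there is } c\in C \text{ with } x_j\ge c\ge x_{j+1}.$$
We say that $c$ *separates* $x_j$ and $x_{j+1}$. Order the sequences componentwise.

**Lemma 2.3.** $\mathbb Y(M,C)$ is a modular lattice with $\hat0$. An element $y$ covers $x$ if and only if they differ in exactly one coordinate $j$ and $x_j\lessdot y_j$. The rank of $x$ is $\sum_j\rho(x_j)$.

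*Proof.* Suppose $c$ separates $x_j,x_{j+1}$ and $c'$ separates $y_j,y_{j+1}$. Then $c\vee c'$ separates the joins and $c\wedge c'$ separates the meets. So $\mathbb Y(M,C)$ is a sublattice of a power of $M$, and hence is modular.

Let $x<y$, and let $j$ be least with $x_j\ne y_j$. Choose $z$ with $x_j\lessdot z\le y_j$. A separator of $x_j,x_{j+1}$ also separates $z,x_{j+1}$. If $j>1$, a separator of $y_{j-1},y_j$ also separates $x_{j-1}=y_{j-1}$ and $z$. So replacing $x_j$ by $z$ gives an element $x'\in\mathbb Y(M,C)$ with $x<x'\le y$. The statements about covers and rank follow. ∎

The next lattice is known; see [Hi, §3]. Let $T$ be a tree with at least one edge and a base vertex $o$, and put $|v|=\operatorname{dist}(o,v)$. Define
$$X(T)=\{(v,h): v\in T,\ h\in\mathbb Z,\ h\equiv|v|\bmod 2\},$$
with $(v,h)\le(v',h')$ if and only if $\operatorname{dist}(v,v')\le h'-h$.

**Lemma 2.4.** $X(T)$ is a modular lattice. The upper covers of $(v,h)$ are the elements $(v',h+1)$ with $v'$ adjacent to $v$.

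*Proof.* If $(v,h)<(v',h')$, then $(v'',h+1)\le(v',h')$ for some neighbour $v''$ of $v$. Indeed, step towards $v'$, or step anywhere if $v=v'$. This gives the covers.

Let $(v,h)$ and $(v',h')$ be incomparable. Then $\delta=\operatorname{dist}(v,v')>|h-h'|$, and $H=(h+h'+\delta)/2$ is an integer. Let $m$ be the vertex on the path from $v$ to $v'$ at distance $H-h$ from $v$. It is at distance $H-h'$ from $v'$, so $(m,H)$ is a common upper bound.

Let $(z,g)$ be any common upper bound. As $T$ is a tree, $m$ lies on the path from $z$ to $v$ or on the path from $z$ to $v'$, say the former. Then
$$\operatorname{dist}(z,m)=\operatorname{dist}(z,v)-(H-h)\le g-H .$$
So $(m,H)$ is the join.

By the symmetry $h\mapsto-h$, the meet exists and has height $(h+h'-\delta)/2$. Thus the height is strictly increasing and satisfies $h(x\vee y)+h(x\wedge y)=h(x)+h(y)$. A lattice with such a function is modular. ∎

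## 3. Proof of Theorem A

### The operators

Fix $r\ge1$. For $i\ge0$, put $r_i=r$ if $i$ is odd and $r_i=1$ if $i$ is even. Let $S(r)$ be the set of sequences
$$w=(w_1,w_2,\dots),$$
where $w_i$ is a word in the alphabet $\{1,\dots,r_i\}$ and almost all $w_i$ are empty. The rank of $w$ is $\sum_i i\,|w_i|$.

Thus $w$ is a partition with $|w_i|$ parts of size $i$, in which equal parts are listed in order and each odd part has one of $r$ colours. The rank generating function is $\prod_{i\ge1}(1-r_it^i)^{-1}$, as stated in Theorem A.

For $i\ge1$, define two linear operators on the span of $S(r)$.

- $P_i$ appends a letter to $w_i$, summing over the $r_i$ choices.
- $Q_i$ deletes the last letter of $w_i$, and gives $0$ if $w_i$ is empty.

Put $P_0=Q_0=I$. Then $Q_i$ is the transpose of $P_i$, operators with different indices commute, and
$$Q_iP_i=r_iI\qquad(i\ge0).$$
For $i\ge1$ set
$$u_i=P_iQ_{i-1},\qquad d_i=P_{i-1}Q_i .$$
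Declare $w\lessdot w'$ if $w'$ occurs in some $u_iw$. It then occurs for exactly one $i$, with coefficient 1, and its rank is one more than that of $w$. Every nonempty $w$ has a lower cover. So $S(r)$ is a graded poset with $\hat0$, with $U=\sum u_i$ and $D=\sum d_i$. On any given element only finitely many terms are nonzero.

**Proposition 3.1.** The relations (1) hold, and $d_1u_1=rI$. Hence $S(r)$ is $r$-differential.

*Proof.* The only non-commuting pairs among the $P$'s and $Q$'s are the pairs $P_m,Q_m$. A factor of $u_i$ and a factor of $d_j$ form such a pair only if $i=j$. This gives the first relation.

Since $r_{i+1}=r_{i-1}$,
$$d_{i+1}u_{i+1}=P_iQ_{i+1}P_{i+1}Q_i=r_{i+1}P_iQ_i=r_{i-1}P_iQ_i=P_iQ_{i-1}P_{i-1}Q_i=u_id_i .$$
Finally, $d_1u_1=Q_1P_1=rI$. Therefore
$$DU-UD=\sum_{i\ge1}d_iu_i-\sum_{i\ge1}u_id_i=d_1u_1=rI.\qquad∎$$

### The lattice property

**Proposition 3.2.** $S(r)$ is a modular lattice.

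*Proof.* Let $T$ be the tree of words in $\{1,\dots,r\}$. Its base vertex $o$ is the empty word, and $v$ is adjacent to $v\alpha$ for each letter $\alpha$. Put $c_n=(o,2n)\in X(T)$ and
$$M=\{x\in X(T):x\ge c_0\},\qquad C=\{c_0<c_1<c_2<\cdots\}.$$
We show that $S(r)\cong\mathbb Y(M,C)$. The proposition then follows from Lemmas 2.3 and 2.4.

For an element $(v,h)$ of $M$, put
$$a(v,h)=\tfrac12(h+|v|),\qquad b(v,h)=\tfrac12(h-|v|).$$
Then $(v,h)\le c_n$ if and only if $a(v,h)\le n$, and $(v,h)\ge c_n$ if and only if $b(v,h)\ge n$. So a sequence of elements $x_j=(v_j,h_j)$ of $M$ lies in $\mathbb Y(M,C)$ exactly when
$$\lambda=(a(x_1),b(x_1),a(x_2),b(x_2),\dots)$$
is a partition.

Send this sequence to $w\in S(r)$, where $w_{2j-1}=v_j$ and $w_{2j}$ is the unique word of length $b(x_j)-a(x_{j+1})$. Then $|w_i|=\lambda_i-\lambda_{i+1}$ for all $i$. The map is a bijection, with inverse given by
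$$v_j=w_{2j-1},\qquad \lambda_i=\sum_{m\ge i}|w_m|,\qquad h_j=\lambda_{2j-1}+\lambda_{2j}.$$

By Lemmas 2.3 and 2.4, the upper covers of the sequence are of two kinds.

1. Replace $x_j$ by $(v_j\alpha,h_j+1)$. This raises $a(x_j)$ by one and fixes $b(x_j)$. It is allowed exactly when $j=1$ or $w_{2j-2}$ is nonempty. It appends $\alpha$ to $w_{2j-1}$ and, if $j>1$, shortens $w_{2j-2}$. These are the terms of $u_{2j-1}w$.

2. If $v_j\ne o$, delete its last letter and raise $h_j$ by one. This fixes $a(x_j)$ and raises $b(x_j)$ by one, so it is always allowed. It shortens $w_{2j-1}$ and lengthens $w_{2j}$. This is $u_{2j}w$.

So the bijection identifies the two cover relations. ∎

### The lattice is new

Let $r\ge2$, and consider the atom of $\mathbb Y(M,C)$ with first coordinate $(\alpha,1)$, where $\alpha$ is a letter. Its $r+1\ge3$ upper covers have first coordinate $(o,2)$ or $(\alpha\beta,2)$, and all other coordinates $c_0$. All of them are covered by $((\alpha,3),c_0,c_0,\dots)$. They are therefore pairwise linked, and $S(r)$ is irreducible by Lemma 2.2.

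If $S(r)$ were a product of Young and Fibonacci lattices, it would be a single factor with $r$ atoms, namely $Z(r)$. But the numbers of elements of rank 4 are
$$r^4+2r^2+2\ \text{ in } S(r),\qquad r^4+3r^2+1\ \text{ in } Z(r).$$
They differ by $r^2-1\ne0$. This proves Theorem A. ∎

For example, $S(1)=Y$. The rank sizes of $S(2)$ begin $1,2,5,12,26$, while those of $Z(2)$ begin $1,2,5,12,29$.

## 4. Partitions with parts in a modular lattice

Write $\mathbb Y(M)=\mathbb Y(M,M)$. This is the lattice of sequences $x_1\ge x_2\ge\cdots$ in $M$ that are eventually $\hat0$. For example, $\mathbb Y(\mathbb N)=Y$.

**Theorem 4.1.** Let $M$ be a modular lattice with $\hat0$ such that

1. every element has exactly $r$ upper covers, and
2. every interval has as many atoms as coatoms.

Then $\mathbb Y(M)$ is an $r$-differential lattice.

*Proof.* By Lemma 2.3, $U=\sum u_i$ and $D=\sum d_i$, where now $u_i$ and $d_i$ change only the $i$th coordinate.

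The sum $u_1x$ has $r$ terms. For $i\ge1$, the terms of $u_{i+1}x$ correspond to the atoms of $[x_{i+1},x_i]$, and the terms of $d_ix$ correspond to its coatoms. These counts cancel, leaving $\operatorname{up}(x)-\operatorname{down}(x)=r$. Apply Lemma 2.1. ∎

We now find lattices $M$ with these two properties.

For integers $k,q\ge2$, a *projective geometry of type $(k,q)$* is a complemented modular lattice of length $k$ in which every interval of length two has $q+1$ atoms. In such a lattice, an interval of length $j$ has
$$[j]_q=1+q+\dots+q^{j-1}$$
atoms. This follows by counting the lines through a fixed point, which gives the recursion $[j]_q=1+q[j-1]_q$. Dually, the interval has $[j]_q$ coatoms.

Following Hirai [Hi], call a modular lattice $X$ *uniform* if the join $\tau x$ of the upper covers of $x$ always exists and $\tau$ is an automorphism of $X$. Say that $X$ has *type $(k,q)$* if every interval $[x,\tau x]$ is a projective geometry of type $(k,q)$. There are two standard examples [Hi, §3].

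- **Trees.** If $T$ is the $(q+1)$-regular tree, for any integer $q\ge2$, then $X(T)$ is uniform of type $(2,q)$. Here $\tau(v,h)=(v,h+2)$.
- **Modules.** For a prime power $q$, the free $\mathbb F_q[[z]]$-submodules of rank $k$ in $\mathbb F_q((z))^k$ form a uniform lattice of type $(k,q)$. Here $\tau N=z^{-1}N$, and $[N,\tau N]$ is the subspace lattice of $\mathbb F_q^k$.

**Proposition 4.2.** Let $X$ be uniform of type $(k,q)$, let $o\in X$, and let $M=\{x\in X:x\ge o\}$.

(a) $\mathbb Y(M)$ is an irreducible $[k]_q$-differential lattice with bottom interval $[o,\tau o]$.

(b) Its rank generating function is $\prod_{i\ge1}\prod_{j=0}^{k-1}(1-q^jt^i)^{-1}$.

(c) The isomorphism type of $\mathbb Y(M)$ determines that of $M$.

*Proof.* (a) Every element of $M$ has $[k]_q$ upper covers. Let $x\le y$ in $M$, and put $y'=\tau^{-1}y\in X$.

The atoms of $[x,y]$ are those of $[x,y\wedge\tau x]$, which is an interval in the geometry $[x,\tau x]$. If $w\lessdot y$, then $y\le\tau w$, so $y'\le w$. Hence the coatoms of $[x,y]$ are those of $[x\vee y',y]$, which is an interval in the geometry $[y',y]$.

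Applying $\tau^{-1}$ and then modularity gives
$$k-\ell[x,y\wedge\tau x]=\ell[y\wedge\tau x,\tau x]=\ell[y'\wedge x,x]=\ell[y',x\vee y']=k-\ell[x\vee y',y].$$
The two intervals therefore have the same length $j$, and $[x,y]$ has $[j]_q$ atoms and $[j]_q$ coatoms. So Theorem 4.1 applies.

Identify $M$ with the ideal $\{(x,o,o,\dots)\}$ of $\mathbb Y(M)$. This ideal contains all the atoms, so the bottom interval is $[o,\tau o]$. The atoms are pairwise linked because $q\ge2$, and Lemma 2.2 gives irreducibility.

(b) Put $F_x(t)=\sum_{y\ge x}t^{\ell[x,y]}$. Möbius inversion gives
$$\sum_{y\ge x}\mu(x,y)\,t^{\ell[x,y]}F_y(t)=1\qquad(x\in M).$$
These equations determine all the $F_x$, by induction on the degree.

We have $\mu(x,y)=0$ unless $y\le\tau x$. The characteristic polynomial of a projective geometry then gives
$$\sum_{y\ge x}\mu(x,y)t^{\ell[x,y]}=\prod_{j=0}^{k-1}(1-q^jt).$$
So every $F_x$ equals $F(t)=\prod_{j=0}^{k-1}(1-q^jt)^{-1}$.

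A sequence in $\mathbb Y(M)$ has rank $\sum_i i\,\ell[x_{i+1},x_i]$. Choosing its entries from right to left gives the generating function $\prod_{i\ge1}F(t^i)$.

(c) Let $N$ be the smallest subset of $\mathbb Y(M)$ such that

- $N$ contains $\hat0$ and all atoms;
- $N$ is closed under joins;
- if $x\lessdot y$ both lie in $N$, then so does every upper cover of $x$ linked to $y$.

This definition uses only the order on $\mathbb Y(M)$, so it suffices to show $N=M$. Covers in different coordinates are never linked. Hence $M$ has the three properties, and $N\subseteq M$.

Conversely, we show by induction on rank that each $x\in M$ lies in $N$, together with all its upper covers in $M$. This is clear for $x=o$. Otherwise choose $w\lessdot x$ in $M$, and another upper cover $x'$ of $w$ in $M$. By induction $x,x'\in N$, so $y=x\vee x'\in N$. The element $y$ covers $x$, and every other upper cover of $x$ in $M$ is linked to $y$. So all of them lie in $N$. ∎

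For $r\ge3$, the $r$-regular tree thus gives a further irreducible $r$-differential lattice. By (b) it has $r^3-r^2+3r$ elements of rank 3, whereas $S(r)$ and $Z(r)$ both have $r^3+2r$.

## 5. Projective planes

We use two published results.

**Fact 1** ([CL, Theorem 7.3]; see [BCL, §1.1]). A simply connected two-dimensional simplicial complex in which every vertex link is the incidence graph of a finite projective plane is a building of type $\widetilde A_2$.

**Fact 2** (Hirai [Hi, Theorem 1.2 and §3]). For every building $\Delta$ of type $\widetilde A_2$ there is a uniform modular lattice $X$ with $\Delta\cong\mathcal C(X)$. The vertices of the complex $\mathcal C(X)$ are the $\tau$-orbits in $X$, and its simplices are the images of the *short chains* $x_0<\dots<x_m\le\tau x_0$. Moreover, the order dual of a uniform modular lattice is uniform, with $\tau^{-1}$ in place of $\tau$.

In the situation of Fact 2, a chain $x_0<\dots<x_m<\tau x_0$ has the same image as $x_1<\dots<x_m<\tau x_0$. So every simplex containing the orbit of $x$ is the image of a short chain starting at $x$. Distinct elements $y$ with $x\le y<\tau x$ lie in distinct orbits. Hence the link of the orbit of $x$ is the order complex of the open interval $(x,\tau x)$.

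In particular, if this link is the incidence graph of a plane $\Pi$, then $[x,\tau x]$ is the subspace lattice of $\Pi$ or of its dual.

The next proposition is a form of Ronan's free construction of buildings [Ro]; see also Barré and Pichot [BP]. We claim no novelty for it, but we prove the exact statement that we need.

**Proposition 5.1.** Let $\Gamma$ be the incidence graph of a finite projective plane $\Pi$ of order $q\ge2$.

(a) There is an $\widetilde A_2$-building with all vertex links isomorphic to $\Gamma$.

(b) If $\Pi$ is Desarguesian, there are $2^{\aleph_0}$ pairwise non-isomorphic such buildings.

*Proof.* (a) The graph $\Gamma$ is $(q+1)$-regular, has girth 6, and has $2(q^2+q+1)$ vertices.

We build finite contractible complexes $K_0\subset K_1\subset\cdots$. Let $K_0$ be a vertex $o$, and let $K_1$ be the cone over $\Gamma$ with apex $o$. Let $V_n$ be the set of vertices of $K_n$ not in $K_{n-1}$, with $V_0=\{o\}$. Let $E_n$ be the set of edges with both ends in $V_n$. We maintain two properties of $K_n$, both true for $n=1$.

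- Every vertex of $K_{n-1}$ has link isomorphic to $\Gamma$.
- The link of each $v\in V_n$ is a tree whose leaves lie in $V_n$. Its other vertices lie in $V_{n-1}$ and have degree $q+1$. There is either one of these, in which case we call $v$ *singular*, or there are two, in which case we call $v$ *regular*.

We obtain $K_{n+1}$ in two steps.

*Step 1.* On each edge of $E_n$ attach $q$ triangles, each with its own new vertex, called an *apex*. In the link of $v\in V_n$, every leaf gains $q$ new neighbours. Call the resulting tree $T_v$.

This tree has diameter at most 5 and degrees at most $q+1$. It therefore embeds in $\Gamma$: a locally injective map exists, and it is injective because $\Gamma$ has girth 6. If $v$ is regular, $T_v$ has $2(q^2+q+1)$ vertices. If $v$ is singular, it has $q^2$ fewer.

*Step 2.* For each $v\in V_n$ choose a graph $\Gamma_v\cong\Gamma$ containing $T_v$. If $v$ is singular, this requires $q^2$ new vertices, which are *private* to $v$. Add the cone $v*\Gamma_v$.

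The non-leaves of $T_v$ already have degree $q+1$, so every added edge of $\Gamma_v$ joins two new vertices. No such edge is added for two different vertices $v,v'$. Its ends would both be apexes over $vv'$, and they would form a triangle with $v'$ in $\Gamma_v$.

So the cone $v*\Gamma_v$ is attached exactly along the cone $v*T_v$. Both steps attach contractible complexes along contractible subcomplexes, and hence $K_{n+1}$ is contractible.

The link of $v\in V_n$ is now $\Gamma_v$, and older links are unchanged. The link of a private vertex of $v$ is a star with centre $v$ and $q+1$ new leaves. The link of an apex over $vv'$ is the edge $vv'$ with $q$ new leaves at each end. These $2q$ leaves are distinct, since no edge was added twice. So both properties persist.

The union of the $K_n$ is a building by Fact 1. Note that $V_n$ is the set of vertices at graph distance $n$ from $o$, and $K_n$ is the subcomplex induced on the ball of radius $n$.

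(b) Let $s_n$ and $g_n$ be the numbers of singular and regular vertices in $V_n$. They do not depend on the choices made, since
$$2|E_n|=(q+1)s_n+2qg_n,\qquad s_{n+1}=q^2s_n,\qquad g_{n+1}=q|E_n|.$$
It follows that $g_{n+1}/s_{n+1}=g_n/s_n+(q+1)/(2q)$. Hence $g_n/s_n\to\infty$.

Write $q=p^f$ with $p$ prime, and let $v$ be regular. The automorphisms of $T_v$ fixing its two central vertices form a group of order $(q!)^{2q+2}$, which acts on the choices of $\Gamma_v$. The stabiliser of a choice embeds in the stabiliser of a flag in $\mathrm{P\Gamma L}_3(q)$, which has order $fq^3(q-1)^2$. So there are at least $\theta\,(q!)^q$ choices, where
$$\theta=\frac{(q!)^{q+2}}{fq^3(q-1)^2}>1 .$$
Indeed, $\theta=2$ for $q=2$ and $\theta=72$ for $q=3$. For $q\ge4$ the numerator is at least $q^6$, while $f<q$.

Give the apexes over an edge $\varepsilon$ the names $(\varepsilon,1),\dots,(\varepsilon,q)$. Give the private vertices of $v$ the names $(v,1),\dots,(v,q^2)$. Fix $K_m$ with $m\ge1$, and let $n>m$. Different choices give different complexes on named vertices, so the number of possible $K_n$ extending $K_m$ is at least
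$$\prod_{j=m}^{n-1}\bigl(\theta\,(q!)^q\bigr)^{g_j}.$$

Fix one such extension $K$, and consider an isomorphism $\varphi$ from $K$ to any other, with $\varphi(o)=o$. It restricts to an automorphism of $K_m$. It sends the apexes over $\varepsilon$ to those over $\varphi(\varepsilon)$, and the private vertices of $v$ to those of $\varphi(v)$. Thus $\varphi$, as a map on names, is determined by

- an automorphism of $K_m$,
- a permutation of $q$ indices for each edge of $K$ in $E_m,\dots,E_{n-1}$, and
- a permutation of $q^2$ indices for each singular vertex of $K$ in $V_m,\dots,V_{n-1}$.

The map $\varphi$ in turn determines its target $\varphi(K)$. So each pointed isomorphism class contains at most
$$|\operatorname{Aut}K_m|\prod_{j=m}^{n-1}(q!)^{|E_j|}\,\bigl((q^2)!\bigr)^{s_j}$$
of the extensions. With $B=(q!)^{(q+1)/2}\,(q^2)!$, the number of pointed classes is therefore at least
$$\frac1{|\operatorname{Aut}K_m|}\prod_{j=m}^{n-1}\theta^{g_j}B^{-s_j}.$$
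This tends to infinity with $n$, because $\theta>1$ and $g_j/s_j\to\infty$.

Hence every $K_m$ has two extensions, of the same radius, that are not isomorphic as pointed complexes. Branching repeatedly gives $2^{\aleph_0}$ pairwise non-isomorphic pointed buildings. Each building has only countably many vertices, so $2^{\aleph_0}$ classes remain after forgetting the base point. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** By the classical structure theory [Bi], a finite complemented modular lattice is a direct product of lattices of four kinds:

1. the two-element chain;
2. a lattice of length two with at least three atoms;
3. the subspace lattice of a finite projective plane;
4. the subspace lattice of $\mathbb F_q^k$ with $k\ge4$.

The bottom interval of a product is the product of the bottom intervals. The parameter $r$ of a differential lattice is its number of atoms. So it suffices to realise each kind.

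For the first kind use $Y$. For the second and fourth, apply Proposition 4.2(a) to the tree and module examples.

For a plane $\Pi$ of order $q$, Proposition 5.1(a) and Fact 2 give a uniform lattice $X$ of type $(3,q)$. Each interval $[x,\tau x]$ is the lattice of $\Pi$ or of its dual. After replacing $X$ by its order dual if necessary, some interval $[o,\tau o]$ is the lattice of $\Pi$. Apply Proposition 4.2(a). ∎

**Proof of Theorem C.** For each building $\Delta$ from Proposition 5.1(b), choose $X$ as in Fact 2 and an element $o\in X$. Put $M=\{x\ge o\}$ and $L_\Delta=\mathbb Y(M)$. By Proposition 4.2, $L_\Delta$ is an irreducible $(q^2+q+1)$-differential lattice, its rank sizes depend only on $q$, and it determines $M$.

We check that $M$ determines $\Delta$. The restriction of $\tau$ to $M$ is determined by the order on $M$. If $x\le y$ in $X$ and $\ell[x,y]=n$, then $y\le\tau^nx$, by induction on $n$. Taking $y=x\vee o$ shows that $\tau^nx\in M$ for all large $n$. So every short chain can be translated into $M$, and $\mathcal C(X)$ is the complex of short chains of $M$ modulo $\tau$.

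Non-isomorphic buildings therefore give non-isomorphic lattices. This proves the first assertion.

Now take $q=2$ and $r\ge7$. The lattice $L_\Delta\times Y^{r-7}$ is $r$-differential. Its atoms that are linked to no other atom are exactly those of $Y^{r-7}$. The elements lying above none of these atoms form a copy of $L_\Delta$. So these products are pairwise non-isomorphic.

Finally, differential lattices are countable, so there are at most $2^{\aleph_0}$ of them up to isomorphism. ∎

We do not know whether the number of $r$-differential lattices is finite for $2\le r\le6$.

## References

[BCL] U. Bader, P.-E. Caprace and J. Lécureux, *On the linearity of lattices in affine buildings and ergodicity of the singular Cartan flow*, J. Amer. Math. Soc. 32 (2019); arXiv:1608.06265.

[Bi] G. Birkhoff, *Lattice Theory*, 3rd ed., American Mathematical Society, 1967.

[BP] S. Barré and M. Pichot, *Sur les immeubles triangulaires et leurs automorphismes*, Geom. Dedicata 130 (2007), 71–91.

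[By] P. Byrnes, *Structural Aspects of Differential Posets*, Ph.D. thesis, University of Minnesota, 2012.

[CL] R. Charney and A. Lytchak, *Metric characterizations of spherical and Euclidean buildings*, Geom. Topol. 5 (2001), 521–550.

[D1] X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, *An explicit counterexample to Stanley's rankwise lower-bound conjecture for differential posets*, arXiv:2607.22988.

[D2] X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, *A negative answer to Stanley's Problem 4 on differential posets*, arXiv:2607.24541.

[Fo] S. Fomin, *Schur operators and Knuth correspondences*, J. Combin. Theory Ser. A 72 (1995), 277–292.

[Hi] H. Hirai, *Uniform modular lattices and affine buildings*, Adv. Geom. 20 (2020); arXiv:1801.00240.

[Le] J. B. Lewis, *On Differential Posets*, senior thesis, Harvard University, 2007.

[Qi] Y. Qing, *Differential Posets and Dual Graded Graphs*, S.M. thesis, Massachusetts Institute of Technology, 2008.

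[Ro] M. A. Ronan, *A construction of buildings with no rank 3 residues of spherical type*, in Buildings and the Geometry of Diagrams, Lecture Notes in Math. 1181, Springer, 1986, 242–248.

[St] R. P. Stanley, *Differential posets*, J. Amer. Math. Soc. 1 (1988), 919–961.

[SZ] R. P. Stanley and F. Zanello, *On the rank function of a differential poset*, Electron. J. Combin. 19(2) (2012), P13.

[vW] S. van Willigenburg, *Dual graphs from noncommutative and quasisymmetric Schur functions*, Proc. Amer. Math. Soc. 148 (2020).
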